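\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remarks}[section]
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The exact Liouville region]{The exact Liouville region for vector-valued Hardy-H\'enon systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy-H\'enon system; Noncooperative system; Liouville-type theorem}
\subjclass{primary 35B53, 35J47; secondary 35B33}

\begin{abstract}
We study the systems $-\Delta u=|x|^a\nabla F(v)$, $-\Delta v=|x|^b\nabla G(u)$ in $\R^N$, where $u$ and $v$ have $m$ positive components and $F,G$ are homogeneous of degrees $p+1$ and $q+1$. Cooperativity is not assumed. For $m=1$, the weighted critical hyperbola was recently shown to be the threshold for the existence of positive solutions. For all $N\ge3$, $a,b>-2$ and $pq>1$, we find the necessary and sufficient condition under which no system of this class has a positive solution of polynomial growth. The hyperbola remains the threshold for all weights if and only if $N\le4$. In general the answer involves two more curves, $\alpha=N-3$ and $\alpha=N-4$, where $\alpha$ is the larger scaling exponent of the unweighted system. All borderline cases are settled.
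\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the variational elliptic systems
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=|x|^a\,\nabla F(v),\\
-\Delta v=|x|^b\,\nabla G(u),
\end{cases}
\qquad x\in\R^N,
\end{equation}
where $u$ and $v$ take values in the cone $\cO=(0,\infty)^m$. We write $F\in\cH_p$ if $F\in C^1(\cO)$ is positively homogeneous of degree $p+1$ and, for some $c,C>0$,
\begin{equation}\label{H}
F(V)\ge c|V|^{p+1},\qquad |\nabla F(V)|\le C|V|^p,\qquad \sum_{i=1}^m\partial_iF(V)\ge c|V|^p .
\end{equation}
Our standing assumptions are
$$N\ge3,\qquad a,b>-2,\qquad p\ge q>0,\qquad pq>1,\qquad F\in\cH_p,\quad G\in\cH_q.$$
A solution is a continuous pair that satisfies (\ref{sys}) in the sense of distributions. It has \emph{polynomial growth} if $|u|+|v|\le C(1+|x|)^C$ for some $C$.

The class contains two familiar families. For $m=1$ one gets the Hardy-H\'enon system
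\begin{equation}\label{HH}
-\Delta u=|x|^av^p,\qquad -\Delta v=|x|^bu^q .
\end{equation}
For $p=q$, $a=b$, $F=G$ and $u=v$ one gets gradient systems, such as the Schr\"odinger system
\begin{equation}\label{schr}
-\Delta u_i=|x|^a\Bigl(u_i^p-\omega\,u_i^{\frac{p-1}2}u_{3-i}^{\frac{p+1}2}\Bigr),\qquad i=1,2,\quad \omega<1,
\end{equation}
which is not cooperative when $\omega>0$.

The scaling exponents, without and with weights, are
$$\alpha=\frac{2(p+1)}{pq-1}\ge\beta=\frac{2(q+1)}{pq-1},\qquad
\alpha_*=\alpha+\frac{a+bp}{pq-1},\quad\beta_*=\beta+\frac{b+aq}{pq-1}.$$
All four are positive. The pair $(p,q)$ lies below the critical hyperbola when
\begin{equation}\label{sub}
\frac{N+a}{p+1}+\frac{N+b}{q+1}>N-2,\qquad\text{or equivalently}\qquad\alpha_*+\beta_*>N-2 .
\end{equation}
For (\ref{HH}) the Liouville problem is now solved. The statement on supersolutions is classical (see \cite{AS11,Phan}).

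\medskip
\noindent{\bf Theorem A.} {\it System (\ref{HH}) has no positive supersolution in $\R^N$ if and only if $\max(\alpha_*,\beta_*)\ge N-2$.}

\medskip
\noindent{\bf Theorem B.} {\it System (\ref{HH}) has no positive solution in $\R^N$ if (\ref{sub}) holds. Otherwise it has a bounded positive radial solution.}
\medskip

The existence part of Theorem B is due to Bidaut-V\'eron and Giacomini \cite{BVG}. Nonexistence was conjectured by Phan \cite[Conjecture C]{Phan}; for $a=b=0$ it is the Lane-Emden conjecture. The method of Serrin and Zou \cite{SZ96} and Souplet \cite{Sou09}, which rests on the Pohozaev identity, gave partial results under the extra hypothesis $\alpha>N-3$; see \cite{Phan,LZ} for the weighted case. The full statement was proved in 2026 by OpenAI \cite{OAI}. That proof compares level sets of the sources, and it uses the fact that each source is an increasing function of a single unknown.

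Much less is known without such monotonicity. For unweighted gradient systems, Quittner and Souplet \cite{QS12} proved subcritical nonexistence when $N\le4$ or $p<(N-1)/(N-3)$. This is again the condition $\alpha>N-3$. Bian and Yang \cite{BY} have just shown that the exponent $(N-1)/(N-3)$ cannot be increased for (\ref{schr}) with $a=0$, $N\ge5$ and $\omega$ close to $1$. For Schr\"odinger systems with H\'enon weights, Guo, Wang and Yuan \cite{GWY} reached the optimal exponent under the assumption that all couplings are cooperative.

One is thus led to ask for which $(N,p,q,a,b)$ the Liouville property follows from positivity and the variational structure alone. The next two theorems answer this question completely.

\begin{theorem}\label{th1}
Assume one of the following conditions:
\begin{itemize}
\item[(A)] $\max(\alpha_*,\beta_*)\ge N-2$;
\item[(B)] (\ref{sub}) holds and $\alpha\ge N-3$;
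\item[(C)] (\ref{sub}) holds, $\alpha\ge N-4$ and $\alpha+\beta\le N-2$.
\end{itemize}
Then (\ref{sys}) has no positive solution of polynomial growth. If $F,G\in C^1(\overline\cO)$, the same is true for nontrivial nonnegative solutions.
\end{theorem}

\begin{theorem}\label{th2}
Assume that {\rm(A)}, {\rm(B)} and {\rm(C)} all fail. Then there exist $m\ge1$ and functions $F\in\cH_p$, $G\in\cH_q$, of class $C^\infty(\cO)$, for which (\ref{sys}) has a positive solution of polynomial growth.
\end{theorem}

In the unweighted case the examples can be made more regular.

\begin{theorem}\label{th3}
Let $a=b=0$ and $\alpha<N-3$. Then there exist $m$ and functions $F\in\cH_p$, $G\in\cH_q$, of class $C^\infty(\overline\cO\setminus\{0\})$, for which (\ref{sys}) has a smooth bounded positive solution. This solution is periodic in $x_1$ and decays in the other variables.
\end{theorem}

\begin{corollary}\label{cor}
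In the class of solutions of polynomial growth, the following holds.

(i) If $N=3$ or $4$, then no system (\ref{sys}) has a positive solution under condition (\ref{sub}). In every dimension $N\ge5$ this is false, already for $a=b=0$.

(ii) Let $N\le4$ and $p>1$, or let $N=5$ and $7/3\le p\le3$. Then (\ref{schr}) has a nontrivial nonnegative solution if and only if $p\ge(N+2+2a)/(N-2)$.
\end{corollary}

\begin{remark}
(a) The Liouville region need not be connected. Take $N=5$, $p=q$ and $a=b=3/2$, so that (\ref{sub}) means $p<10/3$. The Liouville property holds for the whole class exactly when $p\in(1,13/6]\cup[7/3,3]$.

(b) The two thresholds have a geometric meaning. At large scales, the energy of a solution concentrates on sets of dimension at most $N-2-\alpha$. Under (\ref{sub}), the Pohozaev identity forces the stress on these sets to be compressive somewhere. If the dimension is at most $1$, we show that the stress vanishes. If it is at most $2$, the stress is an average of matrices of rank at most one. Its sign is then that of its trace, which excludes compression when $\alpha+\beta\le N-2$. In the remaining cases we build solutions that concentrate along a line, or along a Cantor family of planes.

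(c) We use the Pohozaev identity in the potential form of \cite{OAI}, and write it with the stress tensor of Irving and Kirkwood \cite{IK}. Lemma~\ref{cube} adapts an argument of De Philippis and Rindler \cite{DR}. For a single divergence-free measure, the relation between rank and dimension was established in \cite{ADHR}; see \cite{ASW} for a martingale model. We need a version for sequences whose weak limit may be diffuse (Proposition~\ref{thin}). Its proof also uses random dyadic grids, as in \cite{NTV}. The small, rapidly oscillating components in Section~5 are in the spirit of Nash \cite{Nash}.

(d) We make no attempt to minimize $m$. The gradients of the potentials in Theorem~\ref{th2} obey (\ref{H}), but need not extend continuously to $\partial\cO$. We do not know whether the growth assumption can be dropped in case (C).
\end{remark}

As an application, the singularity and decay estimates of \cite{Phan} extend to (\ref{sys}). By Theorem~\ref{th3}, the hypothesis $\alpha\ge N-3$ below cannot be weakened.

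\begin{theorem}\label{th4}
Let $F,G\in C^1(\overline\cO)$, $\alpha+\beta>N-2$ and $\alpha\ge N-3$. There is a constant $C$ such that every nonnegative solution of (\ref{sys}) in $\{0<|x|<\rho\}$ (resp. in $\{|x|>\rho\}$) satisfies
$$|u(x)|\le C|x|^{-\alpha_*},\qquad |v(x)|\le C|x|^{-\beta_*}$$
for $0<|x|<\rho/2$ (resp. $|x|>2\rho$). In particular, Theorem~\ref{th1} needs no growth assumption in this range.
\end{theorem}

Section 2 contains the basic estimates, the Pohozaev identity and the result on divergence-free measures. Theorem~\ref{th1} is proved in Section 3, and its applications in Section 4. Section 5 gives the constructions for Theorems~\ref{th2} and~\ref{th3}. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}
We write $B(z,r)$ for open balls and $B_r=B(0,r)$. The Newton kernel is $\Gamma$, and matrices carry the Euclidean norm. The notation $X\approx Y$ means $cY\le X\le CY$. Set
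$$d=N-2-\alpha,\qquad E=\alpha+\beta+2,\qquad E_*=\alpha_*+\beta_*+2,$$
\begin{align*}
\kappa&=\frac N{p+1}+\frac N{q+1}-(N-2)=\frac{2(E-N)}E,\\
\kappa_*&=\kappa+\frac a{p+1}+\frac b{q+1}=\frac{2(E_*-N)}E .
\end{align*}
Thus (\ref{sub}) reads $\kappa_*>0$, and $\alpha+\beta\le N-2$ reads $\kappa\le0$. We often use the relations
$$p\beta=\alpha+2,\quad q\alpha=\beta+2,\quad p\beta_*=\alpha_*+2+a,\quad q\alpha_*=\beta_*+2+b.$$

\subsection{Basic estimates and the Pohozaev identity}
Let $(u,v)$ be a nontrivial solution in $\R^N$, as in Theorem~\ref{th1}. Put
$$s=\sum_iu_i,\quad t=\sum_iv_i,\quad f=-\Delta u,\quad g=-\Delta v,\quad \bar f=-\Delta s,\quad\bar g=-\Delta t.$$
By (\ref{H}),
\begin{equation}\label{comp}
|f|\le C\bar f,\qquad |g|\le C\bar g,\qquad\bar f\approx|x|^at^p,\qquad\bar g\approx|x|^bs^q .
\end{equation}
In this subsection the constants in numbered formulas do not depend on the solution.

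\begin{lemma}\label{basic}
Condition {\rm(A)} fails. Moreover $u=\Gamma*f$, $v=\Gamma*g$, and
\begin{equation}\label{mass}
\int_{B_R}\bar f\le CR^{N-2-\alpha_*},\qquad\int_{B_R}\bar g\le CR^{N-2-\beta_*},\qquad R>0.
\end{equation}
\end{lemma}

\begin{proof}
The functions $s,t$ are positive and superharmonic. Hence $s=\Gamma*\bar f+\inf s$ and $t=\Gamma*\bar g+\inf t$. For any ball $B$ of radius $r$ this gives
\begin{equation}\label{low}
\inf_Bs\ge cr^{2-N}\int_B\bar f,\qquad\inf_Bt\ge cr^{2-N}\int_B\bar g .
\end{equation}
Let $X=R^{2-N+\alpha_*}\int_{B_R}\bar f$ and $Y=R^{2-N+\beta_*}\int_{B_R}\bar g$. By (\ref{comp}) and (\ref{low}) we have $X\ge cY^p$ and $Y\ge cX^q$. Since $pq>1$, (\ref{mass}) follows, and it implies $\inf s=\inf t=0$. The harmonic function $u-\Gamma*f$ is bounded by $Cs=C\,\Gamma*\bar f$, whose mean over $B_R$ tends to $0$. So it vanishes. The same holds for $v-\Gamma*g$.

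Suppose $\alpha_*\ge N-2$. Then (\ref{mass}) forces $\alpha_*=N-2$ and $\bar f\in L^1(\R^N)$. For $R\ge1$, the quantity $X$, and hence $Y$, is bounded below. By (\ref{low}) we get $t\ge c|x|^{-\beta_*}$, so $\bar f\ge c|x|^{-N}$ for $|x|\ge1$. This is a contradiction. The case $\beta_*\ge N-2$ is symmetric.
\end{proof}

On the set of pairs $x\ne y$ we introduce the measures
$$d\pi=f(x)\cdot g(y)\,\Gamma(x-y)\,dx\,dy,\qquad d\bar\pi=\bar f(x)\bar g(y)\,\Gamma(x-y)\,dx\,dy .$$
The measure $\pi$ is signed, with $|\pi|\le C\bar\pi$. Its two marginals are positive, since their densities are
$$f\cdot v=(p+1)|x|^aF(v)\approx\bar ft,\qquad g\cdot u=(q+1)|x|^bG(u)\approx\bar gs .$$
Summing (\ref{mass}) over dyadic shells gives, for each $\delta>0$,
\begin{equation}\label{long}
\bar\pi\bigl\{|x-y|>\delta,\ \min(|x|,|y|)\le5\bigr\}\le C(\delta).
\end{equation}

Let $\lambda_{x,y}$ be the uniform probability measure on the segment $[x,y]$. Define matrix-valued measures by
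$${\mathcal T}_{x,y}=(N-2)\frac{(x-y)\otimes(x-y)}{|x-y|^2}\,\lambda_{x,y}-\Bigl(\frac{\delta_x}{p+1}+\frac{\delta_y}{q+1}\Bigr)I,\qquad S[\pi']=\iint{\mathcal T}_{x,y}\,d\pi',$$
where $\pi'$ is any finite signed measure on pairs. Then
\begin{equation}\label{trace}
\tr{\mathcal T}_{x,y}(\R^N)=-\kappa .
\end{equation}
For a smooth vector field $X$, the integral $\int\nabla X:d{\mathcal T}_{x,y}$ equals
$$[X](x,y):=(N-2)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}-\frac{\dv X(x)}{p+1}-\frac{\dv X(y)}{q+1}.$$

\begin{lemma}[Pohozaev identity]\label{poh}
If $X\in C_c^\infty(\R^N;\R^N)$ and $X(0)=0$, then
$$\iint[X]\,d\pi=\int\Bigl(\frac{a\,f\cdot v}{p+1}+\frac{b\,g\cdot u}{q+1}\Bigr)\frac{X\cdot x}{|x|^2}\,dx .$$
\end{lemma}

\begin{proof}
The solution is $C^1$ off the origin. On bounded sets, $|\nabla\Gamma|*(\bar f+\bar g)=O(1/|x|)$, as one sees by splitting the convolution at $|x-y|=|x|/2$. So the integrals below converge absolutely. The chain rule and an integration by parts give
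$$\int f\cdot(X\cdot\nabla)v=-\int\frac{f\cdot v}{p+1}\Bigl(\dv X+a\frac{X\cdot x}{|x|^2}\Bigr),$$
and a similar formula for $\int g\cdot(X\cdot\nabla)u$. By Lemma~\ref{basic}, the two left-hand sides add up to
$$\iint f(x)\cdot g(y)\,(X(x)-X(y))\cdot\nabla\Gamma(x-y)\,dx\,dy.$$
It remains to use $\nabla\Gamma(z)=-(N-2)\Gamma(z)z/|z|^2$.
\end{proof}

\subsection{Divergence-free measures carried by thin sets}
Cubes are half-open, and $\ell(Q)$ is the side of $Q$. The next lemma is proved in the Appendix.

\begin{lemma}\label{cube}
Let $j\in\{1,2\}$ and $\eta>0$. There is $\eps>0$ with the following property. Let $R$ be a cube of side $\ell$ and $\mu$ a finite measure on $R$. Let $S$ be a measure with values in symmetric matrices, with $|S|\le\mu$, and let $P$ be a symmetric matrix with $|P|\le1$. Suppose that
$$\mu\{x\in R:\dist(x,\partial R)\ge\eta\ell\}\ge\eta\,\mu(R)>0,$$
and that some family $\cQ$ of disjoint subcubes satisfies $\sum_\cQ\ell(Q)^j\le\eps\ell^j$ and
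$$\ell\,|\dv S|({\rm int}\,R)+\mu\Bigl(R\setminus\bigcup\cQ\Bigr)+\sum_\cQ|S(Q)-P\mu(Q)|\le\eps\mu(R).$$
Then $P$ has fewer than $j$ eigenvalues of modulus $\ge\eta$.
\end{lemma}

\begin{proposition}\label{thin}
Let $j=1$, or let $j=2$ and $\kappa\le0$. Let $\pi_l$ be signed measures on pairs, with bounded total variations. Let $S_l$ be measures on $B_2$ with values in symmetric matrices. Assume that, as $l\to\infty$:
\begin{itemize}
\item[(i)] $|\dv S_l|(B_2)+|S_l-S[\pi_l]|(B_2)\to0$;
\item[(ii)] the negative part of the first marginal $e_l$ of $\pi_l$ has mass tending to $0$;
\item[(iii)] $\pi_l$ is carried by $\bigcup_{B\in{\mathcal B}_l}B\times B$, where ${\mathcal B}_l$ is a countable family of balls whose radii satisfy $\sum r_B^j\to0$.
\end{itemize}
Then $\liminf_l\int\phi\,d(\xi\cdot S_l\xi)\ge0$ for every unit vector $\xi$ and every $0\le\phi\in C_c(B_1)$.
\end{proposition}

\begin{proof}
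We drop the index $l$, set $S=S[\pi]$ outside $B_2$, and let
$$\mu=|S-S[\pi]|+\iint|{\mathcal T}_{x,y}|\,d|\pi| .$$
Then $|S|\le\mu$ and $\mu(\R^N)\le C$. The first marginal of $|\pi|$ is at most $C\mu$.

Fix $\eta\in(0,1/4)$, and let $\eps$ be given by Lemma~\ref{cube} for the value $\eta^2/(4N)$. Fix an integer $K\ge(\eps\eta)^{-2}$, and then a large $\Lambda$ depending on $\eta$ and $\eps$. Below, $C$ is independent of these parameters, and $o(1)$ refers to $l\to\infty$.

\smallskip
\noindent{\bf Step 1:} {\it Scales of concentration.} For $1\le k\le K$ let
$$r_k(x)=\max\{r\ge0:\ \mu(\overline B(x,r))\ge\Lambda^{2k+1}r^j\}.$$
Then $r_K\le\dots\le r_1\le(C/\Lambda)^{1/j}$. The balls $B\in{\mathcal B}$ with $\mu(B)<\Lambda^{2K+1}(2r_B)^j$ have total mass $o(1)$. On each of the other balls, $r_K\ge2r_B$. Hence
\begin{equation}\label{short}
\mu\{r_K=0\}+|\pi|\{|x-y|>r_K(x)\}=o(1).
\end{equation}

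\noindent{\bf Step 2:} {\it Choice of a grid and a level.} Consider the dyadic cubes of side at most $1$, translated by a random vector uniformly distributed in $[0,1)^N$. When $r_k(x)>0$, let $R_k(x)$ be the cube containing $x$ with side in $[r_k(x)/\eta,2r_k(x)/\eta)$. For large $\Lambda$ its diameter is at most $\eta$. Let $X_k$ be the set of those $x$ for which $\overline B(x,2r_k(x))\not\subset R_k(x)$. Since $r_k$ does not depend on the grid, the expectation of $\mu(X_k)$ is at most $C\eta$.

Let $\cQ_k$, for $1\le k\le K+1$, be the family of maximal cubes with $\mu(Q)\ge\Lambda^{2k}\ell(Q)^j$. Each $B\in{\mathcal B}$ is covered by $2^N$ cubes of side less than $4r_B$. So the complement of $\bigcup\cQ_{K+1}$ has $\mu$-measure $o(1)$, uniformly in the grid.

Define $P_k=S(Q)/\mu(Q)$ on each $Q\in\cQ_k$, and $P_k=dS/d\mu$ elsewhere. These are conditional expectations of $dS/d\mu$ with respect to increasing $\sigma$-algebras. Therefore $\sum_k\int|P_{k+1}-P_k|^2d\mu\le C$. Averaging over the grid and over $k$, we can fix both so that
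$$\mu(X_k)\le C\eta,\qquad\int|P_{k+1}-P_k|^2\,d\mu\le C/K .$$
The measure
$$\sigma=\bigl(|P_{k+1}-P_k|+{\bf 1}_{\R^N\setminus\bigcup\cQ_{k+1}}\bigr)\mu+{\bf 1}_{B_2}|\dv S|$$
then has mass at most $C\eps\eta+o(1)$. Let $X$ be the union of $X_k$, of $\{r_K=0\}$, and of all cubes with $2\sigma(Q)>\eps\mu(Q)$. Summing over the maximal such cubes, we get $\mu(X)\le C\eta$ for large $l$.

\smallskip
\noindent{\bf Step 3:} {\it The averages have small rank.} Let $x\in B_{3/2}\setminus X$, $R=R_k(x)$ and $\ell=\ell(R)$. The ball $\overline B(x,r_k(x))$ lies at distance at least $\eta\ell/2$ from $\partial R$. Its mass is at least $\Lambda^{2k+1}(\eta\ell/2)^j\ge\Lambda^{2k}\ell^j$. So $R$ is contained in a cube of $\cQ_k$, and $P_k$ is constant on $R$.

By the maximality of $r_k(x)$, every cube $R'\supset R$ satisfies $\mu(R')\le N\Lambda^{2k+1}\ell(R')^j$. As $\Lambda>N$, the cubes of $\cQ_{k+1}$ that meet $R$ are contained in $R$. These cubes satisfy $\sum\ell(Q)^j\le N\ell^j/\Lambda\le\eps\ell^j$. With $P=S(R)/\mu(R)$, they also satisfy
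$$\sum|S(Q)-P\mu(Q)|\le2\int_R|P_{k+1}-P_k|\,d\mu .$$
Since $2\sigma(R)\le\eps\mu(R)$, Lemma~\ref{cube} applies. Thus $P$ has fewer than $j$ eigenvalues of modulus $\ge\eta$, and so
\begin{equation}\label{eig}
\xi\cdot S(R)\xi\ge-N\eta\,\mu(R)-(j-1)\bigl(\tr S(R)\bigr)_- .
\end{equation}

\noindent{\bf Step 4:} {\it Summation.} Take the maximal cubes among those of Step 3, and let $\cR$ consist of the ones that meet $B_1$. They are disjoint and cover $B_1\setminus X$.

Suppose that a segment $[x,y]$ charged by $\pi$ meets some $R\in\cR$ without lying in it. Then $x\in X$ or $|x-y|>r_K(x)$. By (\ref{short}), these pairs have $|\pi|$-measure at most $C\eta+o(1)$. Hence (\ref{trace}) and (i) give
$$\sum_\cR|\tr S(R)+\kappa\,e(R)|\le C\eta+o(1).$$
If $j=2$, then $\kappa\le0$ and (ii) imply $\sum_\cR(\tr S(R))_-\le C\eta+o(1)$. In both cases (\ref{eig}) yields
$$\liminf_l\int\phi\,d(\xi\cdot S\xi)\ge-C\eta-C\sup_{|x-y|\le\eta}|\phi(x)-\phi(y)| .$$
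We conclude by letting $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}
Suppose that there is a solution of polynomial growth. Lemma~\ref{basic} excludes (A). Put $j=1$ in case (B) and $j=2$ in case (C). Then $d\le j$, and Proposition~\ref{thin} is available.

\smallskip
\noindent{\bf Step 1:} {\it Blow-down.} The function $W(R)=\int_{B_R}(\bar ft+\bar gs)$ grows at most polynomially. So there are $R_i\to\infty$ with $W(5R_i)\le CW(R_i)$. The pairs
$$\bigl(R_i^{\alpha_*}u(R_ix),\ R_i^{\beta_*}v(R_ix)\bigr)$$
solve (\ref{sys}). In this section the index $i$ marks quantities attached to them. Their energies in $B_1$ are $W_i=R_i^{E_*-N}W(R_i)$, which tend to infinity by (\ref{sub}). Along a subsequence we have, weakly as measures in $B_4$,
$$W_i^{-1}f_i\cdot v_i\rightharpoonup e,\qquad W_i^{-1}S[{\bf 1}_{B_5\times B_5}\pi_i]\rightharpoonup S,\qquad\bar f_i\rightharpoonup\nu .$$
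The last sequence is not normalized; it is bounded by (\ref{mass}).

By (\ref{long}), the measures $W_i^{-1}\bar\pi_i$ concentrate on the diagonal. Consequently $W_i^{-1}g_i\cdot u_i\rightharpoonup e$ as well, and
$$e(\overline B_1)>0,\qquad\tr S=-\kappa e,\qquad|S|\le\mu:=C_1e$$
for some constant $C_1$. Lemma~\ref{poh} gives
\begin{equation}\label{limpoh}
\int\nabla X:dS=(\kappa_*-\kappa)\int\frac{X\cdot x}{|x|^2}\,de
\end{equation}
for every $X\in C_c^\infty(B_4;\R^N)$ that is a constant multiple of $x$ near $0$. In particular $|\dv S|\le C\mu$ in $\{1/2<|x|<3\}$.

Let $P=dS/d\mu$ and $A=\{1\le|x|\le2\}$. Let $Z$ be the set of points of $A$ at which $P$ has a negative eigenvalue. On $Z$ the rank of $P$ is at least $j$; for $j=2$ this is because $\tr P\ge0$. We shall prove that $\mu(Z)=0$.

Recall that $\mu$-almost every $z$ is a Lebesgue point of $P$ and admits arbitrarily small radii $r$ with
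\begin{equation}\label{doub}
0<\mu(B(z,8Nr))\le C\mu(B(z,r/2)).
\end{equation}
(If there are no such radii, then $\mu(B(z,r))=o(r^N)$, which happens only on a $\mu$-null set.)

\smallskip
\noindent{\bf Step 2:} {\it For $\mu$-almost every $z\in Z$,}
\begin{equation}\label{dens}
\nu(B(z,r))=o(r^d)\qquad\text{as }r\to0 .
\end{equation}
Let $Z_\infty\subset Z$ be the set where $\limsup_{r\to0}r^{-j}\mu(B(z,r))=\infty$. Its $j$-dimensional Hausdorff measure is zero. Suppose $\mu(Z_\infty)>0$. Choose $z\in Z_\infty$ as above, which is also a $\mu$-density point of $Z_\infty$. Let $R$ be the cube of centre $z$ and side $2r$, with $r$ as in (\ref{doub}). Cover $Z_\infty\cap R$ by disjoint dyadic subcubes with $\sum\ell(Q)^j$ as small as we wish. For small $\eta$, and then small $r$, Lemma~\ref{cube} applies with the matrix $P(z)$. This contradicts ${\rm rank}\,P(z)\ge j$. So $\mu(Z_\infty)=0$, and it is enough to work on
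$$Z_n=\{z\in Z:\ \mu(B(z,r))\le nr^j\text{ for all }r\le1\}.$$

Fix $\eps>0$. For $r=2^{-k}$ with $k\ge3$, let $N_k$ be the largest number of disjoint balls $B=B(z,r)$ with $z\in A$ and $\nu(B)>\eps r^d$. For large $i$, each of them satisfies $\int_B\bar f_i>\eps r^d$. By (\ref{low}) and (\ref{comp}) we obtain in turn, on $B$,
$$s_i\ge c_\eps r^{-\alpha},\qquad t_i\ge c_\eps r^{-\beta},\qquad\bar f_i\ge c_\eps r^{-\alpha-2}.$$
Hence, for every $K$ and all large $i$,
$$\sum_{k=3}^KN_k2^{-kd}\le C\sum_{k=3}^K2^{k(\alpha+2)}\bigl|\{x\in B_3:\bar f_i\ge c_\eps2^{k(\alpha+2)}\}\bigr|\le C_\eps\int_{B_3}\bar f_i\le C_\eps .$$
The points $z\in Z_n$ with $\nu(B(z,2^{-k}))>\eps2^{-kd}$ are covered by at most $N_k$ balls of radius $2^{1-k}$ centred in $Z_n$. So they form a set of $\mu$-measure at most $CnN_k2^{-kj}$. This is summable in $k$ because $d\le j$. The Borel-Cantelli lemma gives (\ref{dens}).

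\smallskip
\noindent{\bf Step 3:} {\it Most of the energy lies on a thin set.} Suppose $\mu(Z)>0$. Take a Lebesgue point $z\in Z$ of $P$ satisfying (\ref{dens}), and radii $r=r_l\to0$ satisfying (\ref{doub}). Put
$$\eps=\eps_l=\bigl(r^{-d}\nu(B(z,8r))+1/l\bigr)^{1/2}\to0,\qquad M=W_i\,\mu(B(z,r/2)).$$
Here $i$ is taken large, depending on $l$. Then
$$\int_{B(z,6r)}\bar f_i\le\eps^2r^d,\qquad\int_{B(z,6r)}(\bar f_it_i+\bar g_is_i)\le CM .$$
Call a pair $(x,y)$ \emph{near} if $x\in B(z,3r)$ and $|x-y|\le r$. Call a near pair \emph{heavy} if
$$\int_{B(y,2|x-y|)}\bar f_i\ge\eps|x-y|^d,$$
and \emph{light} otherwise.

Apply the $5r$-covering lemma to the balls $B(y,2|x-y|)\subset B(z,6r)$ of the heavy pairs. We get a family ${\mathcal B}$ of balls such that each heavy pair lies in one of them, and
\begin{equation}\label{content}
\sum(r_B/r)^j\le C\sum(r_B/r)^d\le C\eps^{-1}r^{-d}\int_{B(z,6r)}\bar f_i\le C\eps .
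\end{equation}

For the light pairs we argue as Hedberg \cite{Hed}. Let $h$ be the maximal function of $\bar f_i{\bf 1}_{B(z,3r)}$. For fixed $y$, the light pairs with $\rho\le|x-y|<2\rho$ contribute at most $C\min(\eps\rho^{-\alpha},\rho^2h(y))$ to $\int\Gamma(x-y)\bar f_i(x)\,dx$. The sum over dyadic $\rho$ is at most $C\eps^{2/(\alpha+2)}h(y)^{\alpha/(\alpha+2)}$. Now $(q+1)\alpha/(\alpha+2)=(p+1)/p$. Young's inequality and the maximal theorem therefore give
\begin{equation}\label{light}
\bar\pi_i(\text{light pairs})\le C\eps^{\frac2{\alpha+2}}\int_{B(z,4r)}\Bigl(\bar g_i^{\frac{q+1}q}+h^{\frac{p+1}p}\Bigr)\le C\eps^{\frac2{\alpha+2}}M .
\end{equation}

\noindent{\bf Step 4:} {\it The stress is nonnegative.} Apply Lemma~\ref{poh} with $X$ supported in $B(z,2r)$. A pair with $|x-y|\le r$ contributes only if it is near. By (\ref{long}), the pairs with $|x-y|>r$ contribute $\int(k_1\cdot X-k_2\dv X)$, where the $L^1$ norms of $k_1$ and $k_2$ are at most $C(r)$. Hence the measure
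$$\widetilde S=S[{\bf 1}_{\rm near}\pi_i]-k_2I\qquad\text{satisfies}\qquad|\dv\widetilde S|(B(z,2r))\le C(r)+CM .$$
Let $S_l$ and $\pi'_l$ be the images of $\widetilde S/M$ and ${\bf 1}_{\rm heavy}\pi_i/M$ under the map $x\mapsto(x-z)/r$. We take $i$ so large that $C(r)/M\to0$. The rescaling multiplies the mass of the divergence by $r$. Together with (\ref{light}), this gives hypothesis (i) of Proposition~\ref{thin}. Hypothesis (ii) follows from $f_i\cdot v_i\ge0$, (\ref{long}) and (\ref{light}). Hypothesis (iii) is (\ref{content}).

Choose a unit vector $\xi$ with $\xi\cdot P(z)\xi<0$, and $0\le\phi\in C_c(B_1)$ with $\phi=1$ on $B_{1/2}$. If $i=i(l)$ is large enough, then
\begin{align*}
\int\phi\,d(\xi\cdot S_l\xi)&=\frac1{\mu(B(z,r/2))}\int\phi\Bigl(\frac{x-z}r\Bigr)\,\xi\cdot P(x)\xi\,d\mu+o(1)\\
&\le\xi\cdot P(z)\xi+o(1).
\end{align*}
This contradicts Proposition~\ref{thin}. Thus $\mu(Z)=0$, that is, $S\ge0$ on $A$.

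\smallskip
\noindent{\bf Step 5:} {\it Conclusion.} In (\ref{limpoh}) take $X=\phi(|x|)x$, where $\phi$ is nonincreasing, $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty)$. Since $\tr S=-\kappa e$, we get
$$0<\kappa_*\int\phi\,de=\int\frac{\phi'(|x|)}{|x|}\,x\cdot P(x)x\,d\mu\le0 .$$
This contradiction proves the theorem. \qed

\section{Applications: low dimensions, singularity and decay estimates}

{\it Proof of Corollary~\ref{cor}.} For $N=3$, (\ref{sub}) implies (B). For $N=4$, either $\alpha\ge1$ or $\alpha+\beta<2$, so (\ref{sub}) implies (B) or (C). For $N\ge5$, choose $p=q$ with $(N-2)/2<\alpha<N-3$ and apply Theorem~\ref{th3}, which is proved in Section 5. This gives (i).

The potential of (\ref{schr}) satisfies (\ref{H}) because $\omega<1$. For $N=5$, the condition $7/3\le p\le3$ means $1\le\alpha\le3/2$. So Theorem~\ref{th1} gives nonexistence in (ii). For existence, take $u_2=0$ and let $u_1$ be a positive radial solution of the scalar H\'enon equation (see \cite{BVG}). \qed

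\medskip
{\it Proof of Theorem~\ref{th4}.} We follow \cite{PQS,Phan}. For $x_0$ in the stated region and $R=|x_0|/2$, put $U(y)=R^{\alpha_*}u(x_0+Ry)$ and $V(y)=R^{\beta_*}v(x_0+Ry)$. In $B_1$ we have
$$-\Delta U=c_1(y)\nabla F(V),\qquad-\Delta V=c_2(y)\nabla G(U),$$
where $c_1,c_2$ are uniformly bounded in $C^1$ and bounded below. It suffices to bound $M=|U|^{1/\alpha}+|V|^{1/\beta}$ at $y=0$.

If no such bound exists, the doubling lemma \cite[Lemma 5.1]{PQS} provides solutions and points $y_k$ with $\lambda_k=1/M_k(y_k)\to0$ and $M_k\le2M_k(y_k)$ in $B(y_k,k\lambda_k)\subset B_1$. Rescale around $y_k$ by the factor $\lambda_k$ and use interior $W^{2,r}$ estimates. In the limit we obtain a bounded nontrivial nonnegative entire solution of (\ref{sys}) with $a=b=0$, and with $F,G$ multiplied by positive constants. This contradicts case (B) of Theorem~\ref{th1}. \qed

\section{Proof of Theorems \ref{th2} and \ref{th3}}
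We first construct the functions $u,v$, and afterwards find potentials for which they solve (\ref{sys}). Two tools are needed. The first is due to Delay \cite{Del}.

\begin{lemma}\label{delay}
Let $\Omega\subset\R^N$ be a bounded annulus. Let $h\in C_c^\infty(\Omega;\R^N)$ be $L^2$-orthogonal to all conformal Killing fields. Then $h=\dv T$ for a smooth, symmetric, trace-free tensor $T$ supported in $\overline\Omega$.
\end{lemma}

The second is proved in the Appendix.

\begin{lemma}\label{glue}
Let $F_0\in\cH_p$ be smooth, and let ${\mathcal V}\subset\cO$ be a relatively closed cone. Let $L$ be smooth and homogeneous of degree $p+1$ in an open cone ${\mathcal U}\supset{\mathcal V}$. Assume that $L=0$ on ${\mathcal V}$, and that $F_0+L$ satisfies (\ref{H}) on ${\mathcal V}$. Then there is a smooth $F\in\cH_p$ with $F=F_0$ outside ${\mathcal U}$ and $\nabla F=\nabla F_0+\nabla L$ on ${\mathcal V}$.
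\end{lemma}

\subsection{Proof of Theorem \ref{th2}}
If (\ref{sub}) fails, Theorem B gives an example with $m=1$. So assume $E_*>N$, $\max(\alpha_*,\beta_*)<N-2$ and $d>1$. There are two cases.
\begin{itemize}
\item If $\kappa>0$, put $j=D=1$ and $\gamma=\kappa_*/\kappa$.
\item If $\kappa\le0$, then $d>2$. Put $j=2$ and choose $D$ with $\max(2,N-E)<D<d$, which is possible since $N-E=d-\beta$. Then take $\gamma$ large.
\end{itemize}
In both cases
$$N-E<D<d,\qquad\delta:=\gamma(E+D-N)-(E_*-N)>0,$$
and $\delta=\gamma$ when $j=1$.

\smallskip
\noindent{\bf Step 1:} {\it The concentration set and the leading components.} We choose a compact family of $j$-dimensional subspaces $\Pi$, with a probability measure $d\Pi$. For $j=1$ it is a single line. For $j=2$ it consists of complex lines in ${\mathbb C}^k\subset\R^N$, $k=\lfloor N/2\rfloor$. They are parametrized by an Ahlfors regular Cantor set of dimension $D-2<N-4$ in ${\mathbb{CP}}^{k-1}$, with its natural measure.

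Let $\theta_\Pi(x)$ be the angle between $x$ and $\Pi$. For $r=|x|\ge1$ put
$$\lambda=\min_\Pi\theta_\Pi+r^{-\gamma},\qquad\ell=r\lambda,\qquad w=r^{-E_*}\lambda^{-E}.$$
The function $\ell$ is Lipschitz. We write $\phi\prec\psi$ if $|\nabla^k\phi|\le C_k\psi\,\ell^{-k}$ on $\{r\ge1\}$ for all $k\ge0$. Hopf circles are equidistant, so the union of the subspaces meets the unit sphere in an Ahlfors regular set of dimension $D-1$. Dyadic summation gives, for $k\ge0$ and $0<\rho\le1/2$,
\begin{equation}\label{ahl}
\int(\theta_\Pi+r^{-\gamma})^{-E-D+j-k}\,d\Pi\approx\lambda^{-E-k},\qquad
\int_{B(x,\rho r)\setminus B_1}\lambda^{-\alpha-2}\le Cr^N\rho^{d} .
\end{equation}
The second bound uses $D<d$.

Let $\chi$ be a radial cut-off, equal to $1$ on $B_2$ and to $0$ outside $B_3$. Choose smooth even functions $\phi_1\approx r^{-\alpha_*-2}\lambda^{-\alpha-2}$ and $\phi_2\approx r^{-\beta_*-2}\lambda^{-\beta-2}$ on $\{r\ge1\}$, with $\phi_i\prec\phi_i$. Then
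$$\Gamma*\bigl((1-\chi)\phi_1\bigr)\approx r^{-\alpha_*}\lambda^{-\alpha}\qquad\text{for }r\ge1.$$
Indeed, the complement of $B(x,r/2)$ contributes $O(r^{-\alpha_*})$, because $0<\alpha_*<N-2$. By (\ref{ahl}), a dyadic shell of radius $\rho r\ge c\ell$ around $x$ contributes $O(r^{-\alpha_*}\rho^{-\alpha})$. For large $r$, the ball $B(x,c\ell)$ contributes an amount comparable to $r^{-\alpha_*}\lambda^{-\alpha}$. The same applies to $\phi_2$, since $\beta\le\alpha$.

For small $\eps_0>0$, the contraction principle in $C(\overline B_3)^2$ gives positive even solutions of
$$s=\Gamma*\bigl(\eps_0\chi r^at^p+(1-\chi)\phi_1\bigr),\qquad t=\Gamma*\bigl(\eps_0\chi r^bs^q+(1-\chi)\phi_2\bigr).$$
They are continuous, and smooth off the origin. Their derivatives of order $k$ are $O(r^{-k})$ near $0$. Moreover $s\prec s$, $t\prec t$, $-\Delta s\approx r^at^p$ and $-\Delta t\approx r^bs^q$. For $r\ge1$,
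\begin{equation}\label{size}
s\approx r^{-\alpha_*}\lambda^{-\alpha},\qquad t\approx r^{-\beta_*}\lambda^{-\beta},\qquad
w\approx st\,\ell^{-2}\approx r^at^{p+1}\approx r^bs^{q+1}.
\end{equation}

\noindent{\bf Step 2:} {\it The compatibility conditions.} For any smooth pair $(u,v)$, with $f=-\Delta u$ and $g=-\Delta v$, put
$$e_1=f\cdot v,\qquad e_2=g\cdot u,\qquad e=\tfrac12(e_1+e_2),$$
$$\omega_1=\sum f_i\nabla v_i,\qquad\omega_2=\sum g_i\nabla u_i,\qquad J=\tfrac12\sum(u_i\nabla v_i-v_i\nabla u_i).$$
Let $M$ be the symmetric part of $\sum\nabla u_i\otimes\nabla v_i$. Let $T$ be the trace-free part of $\frac{N-2}{2(N-1)}\nabla^2(u\cdot v)-2M$. Direct differentiation gives
\begin{equation}\label{id}
\begin{gathered}
e_1=e+\dv J,\qquad e_2=e-\dv J,\qquad e=\tr M-\tfrac12\Delta(u\cdot v),\\
\omega_1+\omega_2=\nabla\tr M-2\dv M=\dv T+\tfrac{N-2}N\nabla e .
\end{gathered}
\end{equation}
A solution of (\ref{sys}) must satisfy
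\begin{equation}\label{compat}
\omega_1=\frac{r^a\nabla(r^{-a}e_1)}{p+1},\qquad\omega_2=\frac{r^b\nabla(r^{-b}e_2)}{q+1}.
\end{equation}
We now regard $(e,J,T)$ as independent unknowns, with $e_1,e_2$ defined by (\ref{id}). The sum of the two conditions becomes the linear equation
\begin{equation}\label{res}
\cR(e,J,T):=\dv T+\frac{N-2}N\nabla e-\frac{r^a\nabla(r^{-a}e_1)}{p+1}-\frac{r^b\nabla(r^{-b}e_2)}{q+1}=0 .
\end{equation}
In Steps 3 and 4 we find a solution of (\ref{res}) that agrees in $B_{3/2}$ with the triple of the scalar pair $(s,t)$, and such that
\begin{equation}\label{goal}
e\prec w,\qquad T\prec w,\qquad J\prec\ell w,\qquad e_1\approx e_2\approx w\quad\text{for }r\ge1 .
\end{equation}

\noindent{\bf Step 3:} {\it A solution of (\ref{res}) near one subspace.} Fix $\Pi$, and put $n=N-j$, $\tau=\log r\ge0$ and $\theta=\theta_\Pi$. We take
$$J=0,\qquad e=r^{-N}\hat e(\tau,\theta),\qquad T-\tfrac\kappa NeI=r^{-N}\widehat T .$$
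In the orthonormal frame of spherical coordinates, $\widehat T$ has the following entries, all functions of $(\tau,\theta)$:
\begin{itemize}
\item $A$, $V$ and $\Sigma$ in the positions $rr$, $r\theta$ and $\theta\theta$;
\item $H$ in the remaining direction of $\Pi$ (we put $H=0$ if $j=1$);
\item $\Sigma^\perp$ in each of the $n-1$ remaining directions of $\Pi^\perp$.
\end{itemize}
The trace condition defines $(n-1)\Sigma^\perp=-\kappa\hat e-A-H-\Sigma$. Equation (\ref{res}) says that $\dv(r^{-N}\widehat T)=(\kappa-\kappa_*)e\,x/r^2$. With $\varrho=\cos^{j-1}\theta\,\sin^{n-1}\theta$, it is equivalent to
\begin{equation}\label{ode}
\begin{aligned}
\partial_\theta(\varrho V)&=-\varrho\,(\partial_\tau A+\kappa_*\hat e),\\
\partial_\theta(\varrho\sin\theta\,\Sigma)&=-\varrho\,\bigl(\sin\theta\,\partial_\tau V+\cos\theta\,(\kappa\hat e+A)+H/\cos\theta\bigr).
\end{aligned}
\end{equation}

Put $E'=E+D-j>n$ and $\langle\phi\rangle=\int_0^1\phi\varrho\,d\theta$. Let ${\mathcal S}$ be the class of smooth functions $\phi(\tau,\theta)$ that are even in $\theta$, vanish for $|\theta|\ge1$, and satisfy
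$$|\partial_\tau^k\partial_\theta^l\phi|\le C_{kl}\,r^{N-E_*}(|\theta|+r^{-\gamma})^{-E'-l}.$$
If $\phi\in{\mathcal S}$ and $\langle\phi\rangle=0$, then $(\varrho\sin\theta)^{-1}\int_0^\theta\phi\varrho$ belongs to ${\mathcal S}$. For $\theta\le r^{-\gamma}$, rescale the integral to $[0,1]$. For $\theta\ge r^{-\gamma}$, write it as $-\int_\theta^1$ and use $E'>n$. So we can solve (\ref{ode}) with $V/\sin\theta$ and $\Sigma$ in ${\mathcal S}$, provided that $\hat e,A,H\in{\mathcal S}$ and that both right-hand sides have integral zero.

Let $w_0=r^{N-E_*}\chi_0(\theta)(\theta^2+r^{-2\gamma})^{-E'/2}\in{\mathcal S}$, where the cut-off $\chi_0$ equals $1$ for $|\theta|\le1/2$. Then
$$W:=\langle w_0\rangle=(C_0+o(1))\,r^\delta,\qquad C_0>0 .$$
All $\tau$-derivatives of $W$ are $O(r^\delta)$. The function $W_2=\langle(1-\cos\theta)w_0\rangle$ and its $\tau$-derivatives are $O(r^{\delta'})$ for some $\delta'<\delta$. Combining two fixed even bumps in the variable $r^\gamma\theta$, we obtain a function $\psi$ with
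$$\langle\psi\rangle=\langle\psi\cos\theta\rangle=1,\qquad r^\delta\psi\in{\mathcal S},\qquad\psi=0\ \text{ for }|\theta|\ge r^{-\gamma}.$$
Take $\hat e=w_0+e_0(\tau)\psi$, $A=A_0(\tau)\psi$ and $H=H_0(\tau)\psi\cos\theta$. An integration by parts in the first equation of (\ref{ode}) gives $\langle V\sin\theta\rangle=\kappa_*W_2$. So the two integral conditions are
$$A_0'=-\kappa_*(W+e_0),\qquad A_0+H_0+\kappa(W+e_0)=\kappa W_2-\kappa_*W_2' .$$
If $j=2$, we take $e_0=0$ and $A_0=-\kappa_*\int_0^\tau W$, and the second condition defines $H_0$. If $j=1$, then $H_0=0$ and $\delta=\gamma$, and the conditions reduce to
$$A_0'=\gamma(A_0-\kappa W_2+\kappa_*W_2').$$
This equation has a solution $A_0=-\kappa C_0r^\gamma+O(r^{\delta'})$. For it, $e_0=-A_0'/\kappa_*-W=o(r^\delta)$.

In both cases $\hat e,A,H\in{\mathcal S}$, and there is $\tau_0>2$ such that
\begin{equation}\label{sign}
\hat e\ge w_0/2\quad\text{and}\quad A_0<0\qquad\text{for }\tau\ge\tau_0 .
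\end{equation}
By (\ref{ode}), $\Sigma=\Sigma^\perp$ at $\theta=0$, so the tensor is smooth across $\Pi$. We have found a solution $(e_\Pi,0,T_\Pi)$ of (\ref{res}) in $\{r\ge1\}$. Its derivatives of order $k$ are $O\bigl(r^{-E_*-k}(\theta_\Pi+r^{-\gamma})^{-E'-k}\bigr)$.

\smallskip
\noindent{\bf Step 4:} {\it Matching with the origin.} Let $\chi_1(\tau)$ increase from $0$ to $1$ on $[\tau_0,\tau_0+1]$, and put
$$Y_1=\chi_1\int(e_\Pi,0,T_\Pi)\,d\Pi .$$
By (\ref{ahl}), $Y_1\prec w$. By (\ref{sign}), the first entry of $Y_1$ is nonnegative, and it is at least $cw$ wherever $\lambda$ is small. The vector field $\cR(Y_1)$ is odd and compactly supported. It is orthogonal to the rotation fields, since it is an average of fields invariant under groups $O(j)\times O(n)$. Moreover
$$\int\cR(Y_1)\cdot x\,dx=c\int\chi_1'A_0\,d\tau<0 .$$

Next, the triple of $(s,t)$ solves (\ref{res}) in $B_2\setminus\{0\}$. Since $E_*\ne N$, equation (\ref{res}) also has a solution of the form
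$$\bigl(r^{-E_*},\ 0,\ c'r^{-E_*}(x\otimes x/r^2-I/N)\bigr),\qquad c'\in\R .$$
Let $Y_0=(e,J,T)$ be a smooth triple, equal to the former in $B_2$ and to the latter for large $r$. We choose it with $e,T$ even, $J$ odd, and $e>|\dv J|$. Then $\cR(Y_0)$ is odd and compactly supported. Integration by parts shows that it is orthogonal to the rotation fields, and that
$$\int\cR(Y_0)\cdot x\,dx=\kappa_*\int e\,dx>0 .$$
There are no boundary terms, because $E_*>N$ and $Y_0=O(r^{-2})$ at the origin.

Hence there is $c_1>0$ such that $\cR(Y_0+c_1Y_1)$ is orthogonal to the dilation field as well. Being odd, it is orthogonal to the translations and to the special conformal fields. Lemma~\ref{delay}, applied in an annulus $\{3/2<r<R\}$, removes this error by a change of $T$ alone. We have obtained a solution of (\ref{res}) satisfying (\ref{goal}).

\smallskip
\noindent{\bf Step 5:} {\it Realization by additional components.} For small $\eps>0$ let
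$$\zeta_1=\eps\bigl(\chi+(1-\chi)s/r\bigr),\qquad\zeta_2=\eps\bigl(\chi+(1-\chi)t/r\bigr).$$
These are constant in $B_2$. We look for vector functions $u',v'$ with $u'\cdot v'=0$, such that the pair $u=(s,u',\zeta_1)$, $v=(t,v',\zeta_2)$ has the triple just constructed and satisfies (\ref{compat}).

The product $u\cdot v$ is already fixed. So, by (\ref{id}) and (\ref{res}), it suffices to prescribe $J$, $M$ and $\omega_2$. Now
\begin{gather*}
J_k=u\cdot\partial_kv-\tfrac12\partial_k(u\cdot v),\qquad
\partial_ku\cdot\partial_lv=\partial_k(u\cdot\partial_lv)-u\cdot\partial_k\partial_lv,\\
(\omega_2)_k=\partial_ke_2+u\cdot\partial_k\Delta v .
\end{gather*}
The task thus reduces to solving
\begin{equation}\label{jets}
u'\cdot v'=0,\qquad u'\cdot\partial^\iota v'=c_\iota\quad(1\le|\iota|\le3).
\end{equation}
Here the $c_\iota$ are given smooth functions that vanish in $B_{3/2}$. By (\ref{size}) and (\ref{goal}), $c_\iota\prec st\,\ell^{-|\iota|}$.

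Since $\ell$ is Lipschitz, $\{r\ge3/2\}$ has a Whitney covering by balls $B^k\subset\{r>1\}$ with radii $\ell_k\approx\ell$. The covering splits into finitely many families of disjoint balls. Let $\varphi_k$ be a subordinate partition of unity, and let $\psi_k\in C_c^\infty(B^k)$ equal $1$ near the support of $\varphi_k$. We can arrange $\varphi_k,\psi_k\prec1$ uniformly in $k$. Put
$$\sigma(z)=\tfrac43\sin z-\tfrac16\sin2z=z+O(z^5),$$
and, for a large integer $K$,
\begin{equation}\label{kernel}
{\mathcal K}(x,y)=\sum_k\varphi_k(x)\psi_k(y)\sum_{1\le|\iota|\le3}\frac{c_\iota(x)}{\iota!}\prod_{i=1}^N\Bigl[\frac{\ell_k}K\,\sigma\Bigl(\frac{K(y_i-x_i)}{\ell_k}\Bigr)\Bigr]^{\iota_i}.
\end{equation}
On the diagonal we have ${\mathcal K}=0$ and $\partial_y^\iota{\mathcal K}=c_\iota$.

By the addition formulas, the $k$-th term is a sum of a bounded number of products $U(x)V(y)$. We can take $U,V$ supported in $B^k$, with $|U|\le CK^{-1/2}s$ and $|V|\le CK^{-1/2}t$. Add the corresponding factors over each family of disjoint balls. This gives $u',v'$ with $u'(x)\cdot v'(y)={\mathcal K}(x,y)$ near the diagonal, and (\ref{jets}) follows. The number of components does not depend on $K$ or $\eps$. Also $u'\prec s$ and $v'\prec t$, and both vanish in $B_1$. For large $K$ we have $|u'|\le\eps s$ and $|v'|\le\eps t$.

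By (\ref{size}) and (\ref{goal}), the functions
$$\Phi=\frac{r^{-a}e_1}{(p+1)t^{p+1}},\qquad\Psi=\frac{r^{-b}e_2}{(q+1)s^{q+1}}$$
lie between positive constants and satisfy $\Phi,\Psi\prec1$. In $B_1$ they are equal to constants $\Phi_0,\Psi_0$. Our final pair is
\begin{align*}
u&=\bigl(s,\ u',\ \zeta_1x,\ \eps(\Psi-\Psi_0)s,\ 0,\ 0\ ;\ \zeta_1\bigr),\\
v&=\bigl(t,\ v',\ 0,\ 0,\ \zeta_2x,\ \eps(\Phi-\Phi_0)t\ ;\ \zeta_2\bigr).
\end{align*}
Each new entry is paired with a zero, so (\ref{compat}) still holds. The last entry is the $m$-th standard coordinate of $\R^m$. The others are coordinates in an orthonormal basis of $\R^{m-1}$ whose first vector is a positive multiple of $(1,\dots,1)$.

For small $\eps$, the functions $u$ and $v$ take values in $\cO$, with $|u|\approx s$ and $|v|\approx t$. In particular they have polynomial growth. Furthermore
\begin{equation}\label{fb}
|f|\le Cr^at^p,\qquad\sum_if_i=-\sqrt{m-1}\,\Delta s-\Delta\zeta_1\ge cr^at^p,
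\end{equation}
where the sum is over the standard coordinates. In $B_1$ we have $f=(\eps_0r^at^p,0,\dots,0)$. Similar statements hold for $g$.

\smallskip
\noindent{\bf Step 6:} {\it The potentials.} We construct $F$; the construction of $G$ is the same. For $V\in\cO$, let $V_t,V_x,V_\Phi,V_m$ be the entries in the positions of $t$, $\zeta_2x$, $\eps(\Phi-\Phi_0)t$ and $\zeta_2$. The map $X(V)=V_x/V_m$ is smooth on $\cO$, and $X(v(x))=x$. Hence the cone ${\mathcal V}$ over $v(\R^N)$ is relatively closed in $\cO$.

Let $\tilde t(V)$ be a smooth, convex, $1$-homogeneous regularization of $\max(V_t,V_m)$. We take it nondecreasing in both variables and equal to $V_t$ when $V_m\le V_t/2$. Let $h$ be smooth, nondecreasing and bounded below by a positive constant, with $h(y)=\Phi_0+y$ for $y\ge\inf\Phi-\Phi_0$. Put
$$F_0(V)=\tilde t^{\,p+1}\,h\bigl(V_\Phi/(\eps\tilde t\,)\bigr).$$
Since $(p+1)h(y)-yh'(y)\ge c$, we have $F_0\in\cH_p$. Also $F_0(v)=\Phi t^{p+1}$.

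The vector function $\xi=t^{-p}\bigl(r^{-a}f-\nabla F_0(v)\bigr)$ is constant in $B_1\setminus\{0\}$, so it is smooth on $\R^N$. Euler's identity gives $\xi\cdot v=0$, and (\ref{compat}) gives $\xi\cdot\partial_kv=0$. Therefore $\partial_k\xi\cdot v=0$. It follows that
\begin{equation}\label{L}
L(V)=\tilde t(V)^p\,\xi(X(V))\cdot V
\end{equation}
satisfies $L(v)=0$ and $\nabla(F_0+L)(v)=r^{-a}f$. By (\ref{fb}), Lemma~\ref{glue} applies. It gives a smooth $F\in\cH_p$ with $-\Delta u=|x|^a\nabla F(v)$. \qed

\subsection{Proof of Theorem \ref{th3}}
Here Steps 1--4 can be replaced by explicit formulas. Write $x=(x_1,z)$ and $n=N-1$, so that $\beta\le\alpha<n-2$. Let $\varsigma=|z|^2+\eta\chi_2(|z|)$, where $\eta>0$ is small and the cut-off $\chi_2$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
$$s=\varsigma^{-\alpha/2},\qquad t=\varsigma^{-\beta/2},\qquad K_1=-\Delta s/t^p,\qquad K_2=-\Delta t/s^q .$$
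For $|z|\le1$, the function $K_1=\alpha(n-2-\alpha)+\alpha(\alpha+2)\eta/\varsigma$ decreases with $|z|$. For $|z|\ge1$ it differs from $\alpha(n-2-\alpha)$ by $O(\eta)$ in $C^1$, and it is constant for $|z|\ge2$. The function $K_2$ behaves in the same way.

Define a radial function $Q(z)$, vanishing for $|z|\ge2$, by
$$\frac2E\,\nabla Q=\frac{t^{p+1}\nabla K_1}{p+1}+\frac{s^{q+1}\nabla K_2}{q+1}.$$
Then $Q\ge-C\eta$. Keep the field $J$ of $(s,t)$, and add $Q$ to the entry $M_{11}$ of its tensor $M$. By (\ref{id}), this adds $\nabla Q$ to $\omega_1+\omega_2$, and gives
$$e_1=K_1t^{p+1}+Q>0,\qquad e_2=K_2s^{q+1}+Q>0 .$$
Since $2/E=1-\frac1{p+1}-\frac1{q+1}$, equation (\ref{res}) holds.

The functions $c_\iota$ in (\ref{jets}) now depend only on $z$ and vanish for $|z|\ge2$. We use (\ref{kernel}) with a single term, in which $\varphi=\ell=1$ and $\psi$ is a cut-off in $z$ supported in $\{|z|<3\}$. The resulting $u',v'$ are $2\pi$-periodic in $x_1$.

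Choose a smooth, positive, exponentially decaying function $\phi(z)$ with $\Delta\phi=\phi$ for $|z|\ge2$. The map
$$Y=\bigl(\varsigma^{1-n/2},\ \varsigma^{-n/2}z,\ \phi\cos x_1,\ \phi\sin x_1\bigr)$$
is harmonic for $|z|\ge2$, and $Y=o(\min(s,t))$ as $|z|\to\infty$. Let $\Phi_0,\Psi_0$ be the values of $\Phi,\Psi$ for $|z|\ge2$. In an orthonormal basis of $\R^m$ whose first vector is a positive multiple of $(1,\dots,1)$, put
$$u=\bigl(s,u',\eps Y,\eps(\Psi-\Psi_0)s,0,0\bigr),\qquad v=\bigl(t,v',0,0,\eps Y,\eps(\Phi-\Phi_0)t\bigr).$$

From $Y/t$ one reads off $\varsigma$, then $z$, and then $x_1$ modulo $2\pi$. So $v/t$ is an embedding of $(\R/2\pi{\mathbb Z})\times\R^n$, and it converges to the diagonal direction as $|z|\to\infty$. Define $F_0$ and $\xi$ as in Step 6, with $\tilde t=V_t$. Let $X$ be a smooth $0$-homogeneous left inverse of $v$, defined near its image.

The function $\xi$ is constant for $|z|\ge3$. We use this constant in place of $\xi\circ X$ near the diagonal. Then (\ref{L}) defines $L$ near the closure ${\mathcal V}$ of the cone over the image of $v$. The cross-section of ${\mathcal V}$ is compact in $\cO$. So Lemma~\ref{glue} gives a potential $F$ that agrees with $F_0$ near $\partial\cO$, and is therefore smooth on $\overline\cO\setminus\{0\}$. The same applies to $G$. \qed

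\section{Appendix}

{\it Proof of Lemma~\ref{cube}.} We argue by contradiction. Let $R$ be the unit cube, and take data indexed by $i$, with $\mu_i(R)=1$ and $\eps_i\to0$. We may assume that the families $\cQ_i$ are finite, and that $P_i=P$ is a fixed matrix of rank at least $j$.

Let $\Pi$ be the orthogonal projection onto a subspace $\R^j$ spanned by eigenvectors of $P$ with nonzero eigenvalues. Let $P'$ be the restriction of $P$ to it. Take a cut-off $\phi\in C_c^\infty({\rm int}\,R)$, equal to $1$ at distance at least $\eta$ from $\partial R$. Consider the image measures
$$w_i=\Pi_\#(\phi\mu_i),\qquad T_i=\Pi_\#\bigl(\phi\,\Pi(S_i-P\mu_i)\Pi\bigr).$$
Testing $\dv S_i$ with the fields $\phi(x)Y(\Pi x)$, where $Y:\R^j\to\R^j$, gives
$$P'\nabla w_i+\dv T_i=h_i .$$
Here the $h_i$ are bounded measures supported in a fixed compact set. After mollifying at a scale smaller than all sides in $\cQ_i$, we may assume that $w_i,T_i,h_i$ are smooth. Then
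$$w_i=k_i+{\mathcal C}T_i,\qquad k_i=\Delta^{-1}\dv(P'^{-1}h_i),$$
where ${\mathcal C}$ is a combination of double Riesz transforms (a constant if $j=1$).

The gradient of the fundamental solution is locally integrable, so $(k_i)$ is precompact in $L^1_{\rm loc}$. The hypotheses give $T_i\rightharpoonup0$. Along a subsequence, $k_i$ therefore converges in $L^1_{\rm loc}$ to the weak limit of $w_i$. That limit has mass at least $\eta$.

On the other hand, we can write $T_i=T_i'+\sum_{\cQ_i}b_Q$, with $\|T_i'\|_1\to0$ and $\sum\|b_Q\|_1\le C$. Each $b_Q$ has integral zero and is supported in a ball of radius $C\ell(Q)$ around $\Pi(Q)$. Dilate these balls by the factor $\eps_i^{-1/(2j)}$, and let $\Omega_i$ be their union. Then $|\Omega_i|\le C\eps_i^{1/2}$ and $\int_{\R^j\setminus\Omega_i}w_i\to0$. The standard kernel estimate gives
$$\sum\int_{\R^j\setminus\Omega_i}|{\mathcal C}b_Q|\le C\eps_i^{1/(2j)} .$$
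Finally, ${\mathcal C}T_i'\to0$ in measure, by the weak $(1,1)$ inequality. Thus $k_i\to0$ in measure, which is a contradiction. \qed

\medskip
{\it Proof of Lemma~\ref{glue}.} After shrinking ${\mathcal U}$, we may assume that $F_0+L$ satisfies (\ref{H}) on ${\mathcal U}$. Take a smooth $0$-homogeneous cut-off $\chi$, supported in ${\mathcal U}$ and equal to $1$ near ${\mathcal V}$. For any $\delta>0$, a locally finite partition of unity provides a smooth function $\rho>0$ on $\cO$, homogeneous of degree $p+1$, such that
$$\rho+|\nabla\rho|+\rho|\nabla\chi|\le\delta\qquad\text{on }\{|V|=1\}.$$
Put $F=F_0+\chi\rho\arctan(L/\rho)$. Then $\nabla F=\nabla F_0+\nabla L$ on ${\mathcal V}$. On $\{|V|=1\}$ we have $F=F_0+O(\delta)$ and
$$\nabla F=\nabla F_0+\frac{\chi}{1+L^2/\rho^2}\,\nabla L+O(\delta).$$
Up to $O(\delta)$, this is a convex combination of $\nabla F_0$ and $\nabla(F_0+L)$. So (\ref{H}) holds when $\delta$ is small. \qed

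\begin{thebibliography}{99}

\bibitem{AS11} S. N. Armstrong and B. Sirakov, Nonexistence of positive supersolutions of elliptic equations via the maximum principle, {\it Comm. Partial Differential Equations} 36 (2011), 2011--2047.

\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch and F. Rindler, Dimensional estimates and rectifiability for measures satisfying linear PDE constraints, {\it Geom. Funct. Anal.} 29 (2019), 639--658.

\bibitem{ASW} R. Ayoush, D. Stolyarov and M. Wojciechowski, Sobolev martingales, {\it Rev. Mat. Iberoam.} 37 (2021), 1225--1246.

\bibitem{BY} F. Bian and H. Yang, On the sharpness of a Liouville exponent in a competitive elliptic Schr\"odinger system, arXiv:2611.11198 (2026).

\bibitem{BVG} M.-F. Bidaut-V\'eron and H. Giacomini, A new dynamical approach of Emden-Fowler equations and systems, {\it Adv. Differential Equations} 15 (2010), 1033--1082.

\bibitem{Del} E. Delay, Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications, {\it Comm. Partial Differential Equations} 37 (2012), 1689--1716.

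\bibitem{DR} G. De Philippis and F. Rindler, On the structure of ${\mathcal A}$-free measures and applications, {\it Ann. of Math.} 184 (2016), 1017--1039.

\bibitem{GWY} Y. Guo, W. Wang and T. Yuan, A Liouville theorem for the H\'enon parabolic equation, arXiv:2611.22568 (2026).

\bibitem{Hed} L. I. Hedberg, On certain convolution inequalities, {\it Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{IK} J. H. Irving and J. G. Kirkwood, The statistical mechanical theory of transport processes. IV, {\it J. Chem. Phys.} 18 (1950), 817--829.

\bibitem{LZ} K. Li and Z. Zhang, Proof of the H\'enon-Lane-Emden conjecture in $\R^3$, {\it J. Differential Equations} 266 (2019), 202--226.

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, {\it Ann. of Math.} 60 (1954), 383--396.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, The $Tb$-theorem on non-homogeneous spaces, {\it Acta Math.} 190 (2003), 151--239.

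\bibitem{OAI} OpenAI, The subcritical H\'enon-Lane-Emden conjecture, preprint, September 24, 2026, \url{https://github.com/openai/math}.

\bibitem{Phan} Q. H. Phan, Liouville-type theorems and bounds of solutions for Hardy-H\'enon elliptic systems, {\it Adv. Differential Equations} 17 (2012), 605--634.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. I, {\it Duke Math. J.} 139 (2007), 555--579.

\bibitem{QS12} P. Quittner and Ph. Souplet, Optimal Liouville-type theorems for noncooperative elliptic Schr\"odinger systems and applications, {\it Comm. Math. Phys.} 311 (2012), 1--19.

\bibitem{SZ96} J. Serrin and H. Zou, Non-existence of positive solutions of Lane-Emden systems, {\it Differential Integral Equations} 9 (1996), 635--653.

\bibitem{Sou09} Ph. Souplet, The proof of the Lane-Emden conjecture in four space dimensions, {\it Adv. Math.} 221 (2009), 1409--1427.

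\end{thebibliography}
\end{document}
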